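\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\oG}{\overline{G}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\theenumi}{\roman{enumi}}

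\title[D-critical flips and flops: a short proof]
{D-critical flips and flops in Calabi--Yau 3-folds:\\ a short proof of Toda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda proved that, on a Calabi--Yau 3-fold, the wall-crossing diagrams of one
dimensional stable sheaves are d-critical generalized flops, and that those of
Pandharipande--Thomas stable pairs are d-critical generalized flips or Mori
fiber spaces.

We give a short algebraic proof of the full statement. It uses no
$A_\infty$-structures, no convergent super-potentials, no existence criterion
for simple quiver representations and no dimension estimates for null cones.
The potential is an invariant lift of the d-critical structure, and the
birational geometry of the local model comes from transposing matrices and
computing one determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
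\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a smooth projective Calabi--Yau (CY) 3-fold. When a stability
condition on $X$ crosses a wall, the moduli spaces $M^{\pm}$ of stable objects
on the two sides map to the moduli space $M$ of semistable objects on the wall:
\begin{equation}\label{dia:wall}
M^+ \xrightarrow{\ \pi^+\ } M \xleftarrow{\ \pi^-\ } M^-.
\end{equation}
The spaces $M^{\pm}$ can be non-reduced and of different dimensions, but they
are d-critical loci in the sense of Joyce~\cite{Joy}. Toda~\cite{Tod} calls
(\ref{dia:wall}) a d-critical flip or flop if, locally over $M$, it arises from
a flip or flop $Y^+ \to Z \leftarrow Y^-$ of smooth spaces by taking the
critical loci of a function pulled back from $Z$. His main theorem is the
following. The terms are recalled in Sections~\ref{sec:review}
and~\ref{sec:wall}.

\begin{thm}[Theorems~\ref{thm:flop}, \ref{thm:flip} and \ref{thm:strict}]
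\label{thm:main}
\leavevmode
\begin{enumerate}
\item For one dimensional sheaves, (\ref{dia:wall}) is an analytic d-critical
generalized flop.
\item For stable pairs of class $(\beta,n)$, with polarization $\omega$ and at
a wall $t>0$, it is an analytic d-critical generalized flip at each point of
$\pi^-(M^-)$, and an analytic d-critical generalized Mori fiber space (MFS) at
each other point of $M$. It is strict if $t>\omega\cdot\beta$, and every wall
satisfies this inequality once $n$ exceeds a constant $n(\beta)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{Tod} in its precise form
\cite[Theorems~8.3 and~9.13]{Tod}.\footnote{The summary in
\cite[Theorem~1.1]{Tod} shortens `generalized MFS' to `MFS'. In
\cite[Theorem~9.13]{Tod} an unspecified constant $t(\beta)$ stands in place of
$\omega\cdot\beta$.}

The original proof has two halves. The first is an analytic neighborhood
theorem, which is outlined in \cite[Section~6]{Tod} and rests on
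\cite{TodExt} and \cite[Appendix~A]{TodGV}. One builds a super-potential from a
cyclic minimal $A_\infty$-model of the Dolbeault algebra, proves that it
converges, compares stability by non-commutative deformation theory, and then
compares the d-critical structures. The second half \cite[Section~7]{Tod}
concerns quiver moduli. Birationality is obtained by going through the cases of
the Le Bruyn--Procesi criterion~\cite{LBP}, smallness from the estimates of
Meinhardt--Reineke~\cite{MR}, and ampleness from a study of tautological
bundles along curves. The proof given here needs none of these tools.

\subsection{The idea of the proof}
The two parts of the theorem are proved together, in three steps.

\emph{The potential.} The \'etale slice theorem, which the original proof also
uses, presents the moduli stack near a polystable object $E$ as $[S/G]$, where
$G=\Aut(E)$. A d-critical structure is by definition a function modulo the
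square of an ideal. We take any $G$-invariant representative as the potential.
It is algebraic, and it induces the given d-critical structure by construction.

\emph{Stability.} The Hilbert--Mumford criterion identifies the two sides of
the wall with GIT stability on $R=\Ext^1(E,E)$ for two opposite characters
$\pm\theta$ of $G$. Let $Y^{\pm}$ be the two quotients and $Z=R\git G$.

\emph{Birational geometry.} For stable pairs one can take $\theta=\det R$, so
that $\mp K_{Y^\pm}$ is the GIT polarization itself. For sheaves, $R$ is the
representation space of a symmetric quiver, and transposition of matrices is an
involution $\tau$ of $R$. If a divisor on $Y^{\pm}$ has equation $h$, then
$h\cdot\tau^*h$ is a function on $Z$. Its zero set has codimension one, and it
is the union of the image of the divisor and the transpose of that image. So no
divisor is contracted. Transposition also gives birationality in both cases.

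\subsection{Related works}
The methods of the first two steps are known from other settings. Invariant
d-critical charts go back to Joyce~\cite[Section~2.6]{Joy}. They were combined
with slice theorems by Kiem--Li--Savvas~\cite{KLS} and Savvas~\cite{Sav}.
Reading the Hilbert--Mumford criterion through filtrations and determinant line
bundles follows Halpern-Leistner~\cite{HL1} and Heinloth~\cite{Hei}. For
Bridgeland stability, the analogue of our Lemma~\ref{lem:stab} is in \cite{HL2}
(for K3 surfaces) and in Mizuno--Yoshida \cite[Lemma~2.6]{MY}, and we borrow
the test family over $\PP^1$ from the latter. We prove the versions that we
need.

In the third step, the fact that the antisymmetrized Euler form gives the
anticanonical polarization is familiar from Fano quiver moduli~\cite{Fei, FRS}.
Lemma~\ref{lem:bir} is a standard remark on variation of GIT (cf.~\cite{Tha}).
Dual representations are classical, and they appear in \cite[Section~7]{Tod} in
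the description of the minus side. The Grassmannians which show strictness are
also Toda's. Reineke~\cite{Rei} proves smallness of quiver moduli, a stronger
property than the one required here, by Luna strata and null cone estimates.

What appears to be new is the use of transposition in
Propositions~\ref{prop:flop} and~\ref{prop:flip}, which replaces those estimates
and the Le Bruyn--Procesi criterion, and the resulting short route to
Theorem~\ref{thm:main}. From \cite{Tod} we take only the definitions and the
setting.

\subsection{Outline of the paper}
Section~\ref{sec:review} recalls the definitions. Section~\ref{sec:wall} puts
the two wall-crossing problems in a common form. Section~\ref{sec:quiver}
carries out the third step above, and Section~\ref{sec:nbhd} the first two.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection{Notation and convention}
We work over $\CC$, and points are $\CC$-valued points. The CY condition means
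$K_X=0$ and $H^1(\oO_X)=0$. Then $H^2(\oO_X)=0$, so every class in
$H^2(X,\ZZ)$ is a divisor class. The letter $N$ always denotes an object of the
category $\Coh_{\le1}(X)$ of sheaves of dimension at most one, and $[N]$ is its
curve class. The Euler form $\chi(-,-)$ on $D^b(X)$ is antisymmetric by Serre
duality, and it vanishes on $\Coh_{\le1}(X)$ by Riemann--Roch.

\section{Review of d-critical birational geometry}\label{sec:review}

\subsection{D-critical loci}
Let $S$ be a closed subspace, with ideal $I$, of a smooth scheme or complex
manifold $T$. Joyce's sheaf $\mathcal{S}^0_S$ consists of the classes
$w+I^2\in\oO_T/I^2$ such that $dw\in I\Omega_T$ and $w$ vanishes on
$S^{\mathrm{red}}$. It does not depend on $T$, and its sections are pulled back
by pulling back functions \cite[Theorem~2.1, Proposition~2.3]{Joy}.

The pair $(T,w)$ is a \emph{d-critical chart} for a section $s$ if $s=w+I^2$
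and $I$ equals the ideal $(dw)$ of partial derivatives of $w$. The section $s$
is a \emph{d-critical structure} if such charts exist locally. A d-critical
structure on an Artin stack is a compatible choice of d-critical structures on
the schemes smooth over it \cite[Section~2.8]{Joy}.

\begin{lem}[{\cite[Proposition~2.7]{Joy}}]\label{lem:joyce}
Let $s$ be a d-critical structure on $S\subset T$, and let $x\in S$ satisfy
$T_xS=T_xT$. If $w$ is any function on $T$ with $s=w+I^2$, then $I=(dw)$
near~$x$.
\end{lem}

\begin{proof}
Take a chart at $x$ and remove the non-degenerate quadratic part of its
function by the splitting lemma. Minimal embeddings of an analytic germ are
isomorphic, so we obtain a germ $w_0$ on $T$ with $I=(dw_0)$ and
$w-w_0\in I^2$. Since $I\subset\mm_x^2$, the partial derivatives of $w$ and
$w_0$ agree modulo $\mm_xI$. Now apply Nakayama's lemma.
\end{proof}

\subsection{Generalized flips, flops and MFS}
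The next two definitions are from \cite[Sections~2 and~3]{Tod}. Consider
projective morphisms
\begin{equation}\label{dia:Y}
Y^+ \xrightarrow{\ f^+\ } Z \xleftarrow{\ f^-\ } Y^-
\end{equation}
where $Y^\pm$ is smooth, and $f^\pm_*\oO_{Y^\pm}=\oO_Z$ unless $Y^\pm$ is empty.

\begin{defi}
The diagram (\ref{dia:Y}) is
\begin{enumerate}
\item a \emph{generalized flip} if $f^\pm$ are birational and $\mp K_{Y^\pm}$
is $f^\pm$-ample;
\item a \emph{generalized flop} if $f^\pm$ are birational, crepant and
isomorphisms in codimension one, and some $f^+$-ample divisor has
$f^-$-anti-ample strict transform;
\item a \emph{generalized MFS} if $Y^-$ is empty and $-K_{Y^+}$ is $f^+$-ample.
\end{enumerate}
For analytic spaces, read `bimeromorphic' for `birational'.
\end{defi}

\begin{defi}\label{defi:dbir}
Let $M^\pm$ in (\ref{dia:wall}) be d-critical loci. \emph{Relative d-critical
charts} over an analytic open set $U\subset M$ consist of a diagram
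(\ref{dia:Y}), a holomorphic function $g$ on $Z$, a closed embedding
$U\hookrightarrow Z$, and closed embeddings
$(\pi^\pm)^{-1}(U)\hookrightarrow Y^\pm$ over it which make
$(Y^\pm,g\circ f^\pm)$ d-critical charts.

The diagram (\ref{dia:wall}) is an \emph{analytic d-critical generalized flip,
flop} or \emph{MFS at $p\in M$} if over some neighborhood of $p$ it has such
charts with (\ref{dia:Y}) of the corresponding type. We omit `at $p$' if this
holds for all $p$. The diagram is \emph{strict} if $\pi^+$ has a fiber of
positive dimension.
\end{defi}

\begin{rmk}\label{rmk:empty}
If both $(\pi^\pm)^{-1}(U)$ are empty, then (\ref{dia:wall}) is trivially a
d-critical generalized flop at each point of $U$, as noted in \cite{Tod}.
Indeed, embed $U$ locally in a ball $\Delta$, put $Y^\pm=Z=\Delta\times\CC$,
and let $g$ be the second projection.
\end{rmk}

\section{Wall-crossing diagrams on CY 3-folds}\label{sec:wall}

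\subsection{The two moduli problems}
Fix an effective curve class $\beta$. Each problem consists of an abelian
category $\aA\subset D^b(X)$, a class $v$, and a notion of stability which
depends on a real parameter $\delta$ near $0$.

\smallskip
\emph{Case (I): one dimensional sheaves.} Here $\aA=\Coh_{\le1}(X)$, and $v$ is
the class $([N],\chi(N))=(\beta,1)$. For $B,\omega\in H^2(X,\RR)$ with $\omega$
ample, stability is defined by the slope
\[
\mu_{B,\omega}(N)=\frac{\chi(N)-B\cdot[N]}{\omega\cdot[N]}\in\RR\cup\{\infty\}.
\]
We move through a given point $(B,\omega)$, which may lie on several walls,
along the line $(B_\delta,\omega_\delta)=(B+\delta B',\omega+\delta\omega')$ in
a general direction $(B',\omega')$.

\smallskip
\emph{Case (II): stable pairs.} Here $\aA$ is the extension closure of $\oO_X$
and $\Coh_{\le1}(X)[-1]$. It is the heart of a bounded t-structure on a full
triangulated subcategory of $D^b(X)$ by \cite{TodI}. The class is
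$v=(1,0,-\beta,-n)$. Fix an ample divisor $\omega$. An object of class $v$ is
\emph{$\mu_t^\star$-semistable} if $\mu_{0,\omega}(N)\le t$ for each non-zero
subobject $N[-1]$, and $\mu_{0,\omega}(N)\ge t$ for each non-zero quotient
$N[-1]$. For $t\gg0$ these objects are the stable pairs of
Pandharipande--Thomas \cite{PT, TodGen}. We fix $t>0$ and use
$\mu^\star_{t+\delta}$.

\smallskip
Let $\mM$ be the stack of semistable objects of class $v$ for $\delta=0$. Let
$\mM^\pm\subset\mM$ be the open substacks of semistable objects for
$\delta=\pm\varepsilon$, where $0<\varepsilon\ll1$. We are at a \emph{wall} if
one of them differs from $\mM$.

The following foundations are needed to state Theorem~\ref{thm:main}, and we
take them as given, just as \cite{Tod} does. The stack $\mM$ is an open
substack of finite type in Lieblich's stack of complexes \cite{Lie, TodGen}.
In particular it has affine diagonal \cite[Tag~0DPW]{Sta} and a d-critical
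structure~\cite{BBBJ}. It has a separated good moduli space $M$, whose points
are the $S$-equivalence classes \cite{AHLH, TodExt}. The stacks $\mM^\pm$ are
$\CC^*$-gerbes over algebraic spaces $M^\pm$, to which the d-critical structure
descends. This defines the diagram (\ref{dia:wall}).

\subsection{Stability near the wall}
Define an additive function $\nu_\delta$ on $\aA$ with $\nu_\delta(v)=0$ by
\begin{align*}
&\text{(I)}\quad \nu_\delta(N)=\chi(N)-H_\delta\cdot[N],
\qquad H_\delta=B_\delta+\mu_{B_\delta,\omega_\delta}(v)\,\omega_\delta,\\
&\text{(II)}\quad \nu_\delta(N[-1])=\chi(N)-(t+\delta)\,\omega\cdot[N].
\end{align*}
In Case (II), the value on $\oO_X$ is determined by $\nu_\delta(v)=0$. In both
cases an object of class $v$ is semistable for $\delta$ if and only if
$\nu_\delta\le0$ on all its subobjects.

Let $\bB\subset\aA$ consist of the objects $F$ such that $\nu_0(F)=0$ and
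$\nu_0\le0$ on all subobjects of $F$. As usual, $\bB$ is abelian and closed
under extensions and direct summands. Its objects of class $v$ are the points
of $\mM$. We call a subobject $0\ne F'\subsetneq F$ of $F\in\mM$
\emph{neutral} if $\nu_0(F')=0$, or equivalently if $F'$ and $F/F'$ lie in
$\bB$.

\begin{lem}\label{lem:theta}
There is $\alpha\in D^b(X)$ such that $\theta=\chi(\alpha,-)$ vanishes on $v$,
and such that for every $F\in\mM$:
\begin{enumerate}
\item $\theta(F')\ne0$ for all neutral $F'\subset F$;
\item $F\in\mM^\pm$ if and only if $\pm\theta(F')>0$ for all neutral
$F'\subset F$.
\end{enumerate}
In Case (II) we can take $\theta=\chi(-,v)$.
\end{lem}

\begin{proof}
The curve classes of a subobject $F'$ and of $F/F'$ are effective or zero, and
their sum is $\beta$. So only finitely many classes occur in $H_2(X,\RR)$.
Since Euler characteristics are integers, $\nu_0(F')<0$ implies
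$\nu_{\pm\varepsilon}(F')<0$ for $\varepsilon$ small, uniformly in $F'$. It is
therefore enough to show that, on neutral subobjects, the function
$\eta=-\partial_\delta\nu_\delta|_{\delta=0}$ is non-zero and has the same sign
as a suitable $\theta$.

In Case (I) we have $H_\delta\cdot\beta=1$, so $\eta(F')=D\cdot[F']$ with
$D=\partial_\delta H_\delta|_{\delta=0}\in\beta^\perp$. The linear map
$(B',\omega')\mapsto D$ is onto $\beta^\perp$, because it sends $(B',0)$ to
$B'$ for $B'\in\beta^\perp$. If $F'$ is neutral, then $[F']$ is not
proportional to $\beta$. Indeed, $[F']=c\beta$ would give $c=\chi(F')\in\ZZ$,
hence $c\in\{0,1\}$, and then $F'=0$ or $F'=F$. Thus for a general direction,
$D$ is non-zero on the finitely many classes $[F']$. Choose a divisor
$D'\in\beta^\perp$ with the same signs as $D$ on these classes, and put
$\alpha=\oO_X(-D')\oplus\oO_X[1]$. Then $\theta(N)=D'\cdot[N]$.

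In Case (II) take $\alpha$ of class $-v$, so that $\theta=\chi(-,v)$. For a
non-zero object $N[-1]$ of $\bB$ we have
\begin{equation}\label{eq:positive}
\theta(N[-1])=\chi(N)=t\,\omega\cdot[N]=t\,\eta(N[-1])>0.
\end{equation}
If $F'$ is neutral, then one of $F'$ and $F/F'$ has this form. Since $\theta$
and $\eta$ vanish on $v$, we get $\theta(F')=t\,\eta(F')\ne0$.
\end{proof}

\subsection{Ext-quivers}\label{subsec:ext}
Let $p\in M$. The closed point of $\mM$ over $p$ is a polystable object
\[
E=\bigoplus_i \CC^{m_i}\otimes E_i,\qquad m_i>0,
\]
where the $E_i$ are pairwise non-isomorphic simple objects of $\bB$. Its
\emph{Ext-quiver} $Q$ has $e_{ij}=\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$.
Then $R=\Ext^1(E,E)$ is the space of representations of $Q$ of dimension vector
$m=(m_i)$, and $G=\Aut(E)=\prod_i\GL(m_i)$ acts on it by change of basis. Serre
duality gives
\begin{equation}\label{eq:euler}
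\chi(E_i,E_j)=e_{ji}-e_{ij}.
\end{equation}
Put $\theta_i=\theta(E_i)$. Every non-zero proper summand of $E$ is neutral, so
by Lemma~\ref{lem:theta} the vector $\theta=(\theta_i)$ satisfies
\begin{equation}\label{eq:generic}
\theta\cdot m=0,\qquad
\theta\cdot d\ne0\ \text{ for all dimension vectors } d\le m,\ d\ne0,m.
\end{equation}

\section{Flips and flops via representations of quivers}\label{sec:quiver}

\subsection{Quiver moduli}
In this section $Q$ is any quiver, with $e_{ij}$ arrows from $i$ to $j$. We fix
a dimension vector $m$ with all $m_i>0$ and an integer vector $\theta$
satisfying (\ref{eq:generic}). The group $G=\prod_i\GL(m_i)$ acts on
\[
R=\bigoplus_{a\colon i\to j}\Hom(\CC^{m_i},\CC^{m_j}),\qquad
(\gamma r)_a=\gamma_j\,r_a\,\gamma_i^{-1},
\]
through its quotient $\oG$ by the scalars. Let $q\colon R\to Z=R\git G$ be the
affine quotient. The map $q$ is surjective and $Z$ is a normal variety.

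We identify an integer vector $\psi$ with the character
$\prod_i(\det\gamma_i)^{\psi_i}$. A function $h$ is a \emph{semi-invariant of
weight $\psi$} if $h(\gamma r)=\psi(\gamma)h(r)$. We use the following standard
facts.

\begin{thm}[{King \cite{Kin}; see also \cite[Section~2.4]{Rei}}]\label{thm:king}
For each sign, the following conditions on $r\in R$ are equivalent, and they
define an open set $R^\pm\subset R$.
\begin{enumerate}
\item Some polynomial semi-invariant of weight $\pm k\theta$, $k>0$, is
non-zero at~$r$.
\item $\pm\langle\theta,\lambda\rangle\ge0$ for every
$\lambda\colon\CC^*\to G$ such that $\lim_{z\to0}\lambda(z)r$ exists.
\item $\pm\theta\cdot d\ge0$ whenever $r$ has a subrepresentation of dimension
vector $d$.
\end{enumerate}
Under (\ref{eq:generic}), $R^\pm$ is a principal $\oG$-bundle over a smooth
variety $Y^\pm$, possibly empty, and the induced map $f^\pm\colon Y^\pm\to Z$
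is projective. For $\psi\cdot m=0$, let $L_\psi$ be the line bundle on $Y^\pm$
whose local sections are the semi-invariants of weight $\psi$. Then
$L_{\pm\theta}$ is $f^\pm$-ample.
\end{thm}

If $Y^\pm\neq\emptyset$, then $f^\pm_*\oO_{Y^\pm}=\oO_Z$. Indeed, a regular
function on $Y^\pm$ is integral over $\oO(Z)\subset\oO(R)$, so as a rational
function on $R$ it is an invariant polynomial.

The tangent bundle of $Y^\pm$ pulls back to the quotient of the trivial bundle
with fiber $R$ by the one with fiber $\mathrm{Lie}\,\oG$. The adjoint
representation has trivial determinant. Hence
\begin{equation}\label{eq:K}
\oO(-K_{Y^\pm})=L_\kappa,\quad\text{where }\kappa=\det R,\quad
\kappa_i=\sum_j m_j(e_{ji}-e_{ij}).
\end{equation}

\begin{lem}\label{lem:bir}
If $R^+$ and $R^-$ are both non-empty, then $f^\pm$ are birational.
\end{lem}

\begin{proof}
Let $u\in\oO(Z)$ be the product of two non-zero semi-invariants of weights
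$k\theta$ and $-k\theta$, with $k>0$. The affine open set $\{u\ne0\}\subset R$
lies in $R^+\cap R^-$, and its quotient is $\{u\ne0\}\subset Z$. So $f^\pm$ are
isomorphisms over the latter set.
\end{proof}

\subsection{Flops via transposition}
Suppose that $Q$ is \emph{symmetric}, i.e.\ $e_{ij}=e_{ji}$. Choose an
involution $a\mapsto\bar a$ of the set of arrows which exchanges sources and
targets, and define a linear involution
\[
\tau\colon R\to R,\qquad (\tau r)_a=(r_{\bar a})^{\mathsf T}.
\]
It satisfies $\tau(\gamma r)=(\gamma^{\mathsf T})^{-1}\tau(r)$. So $\tau^*$
sends semi-invariants of weight $\psi$ to semi-invariants of weight $-\psi$. In
particular $\tau$ descends to an involution of $Z$, and $\tau(R^\pm)=R^\mp$.

\begin{prop}\label{prop:flop}
If $Q$ is symmetric, then either both $Y^\pm$ are empty or
$Y^+\to Z\leftarrow Y^-$ is a generalized flop.
\end{prop}

\begin{proof}
Since $\tau(R^+)=R^-$, we may assume that both $R^\pm$ are non-empty. Then
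$f^\pm$ are birational by Lemma~\ref{lem:bir}, and $K_{Y^\pm}=0$ by
(\ref{eq:K}).

Let $D$ be a prime divisor on $Y^\pm$, and let $\widetilde D\subset R$ be the
closure of its preimage. As $\oG$ is connected, $\widetilde D$ is an invariant
irreducible hypersurface. Its irreducible equation $h$ is a semi-invariant, so
\[
u=h\cdot\tau^*h
\]
is a non-zero function on $Z$. Since $q$ is surjective, the zero set of $u$ in
$Z$ is $q(\widetilde D)\cup\tau(q(\widetilde D))$. This set has codimension one
by Krull's theorem, and its two pieces have the same dimension. Hence
$f^\pm(D)$, which is dense in $q(\widetilde D)$, has codimension one. Thus
$f^\pm$ contract no divisor. As $Z$ is normal, they are isomorphisms in
codimension one.

Now take a divisor on $Y^+$ in the $f^+$-ample class $L_\theta$. We claim that
its strict transform on $Y^-$ has class $L_\theta$, which is $f^-$-anti-ample.
The two classes agree on the common open set $(R^+\cap R^-)/\oG$. So it
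suffices to show that every prime divisor $D\subset Y^-$ disjoint from this set
is principal. For such $D$, the function $h$ has no zero on $R^+$, so $\tau^*h$
has no zero on $R^-$. Therefore $D$ is the divisor of $u$ on $Y^-$.
\end{proof}

\begin{rmk}
The divisors in the last paragraph do occur. For two vertices with one arrow in
each direction and $m=(1,1)$, we have $Y^\pm=\CC$, and the common open set is
$\CC^*$.
\end{rmk}

\subsection{Flips via the anticanonical character}

\begin{prop}\label{prop:flip}
Suppose that $\theta=\kappa$, and that $Q$ has a vertex $0$ with $m_0=1$ such
that $e_{ij}=e_{ji}$ and $e_{0i}>e_{i0}$ for all $i,j\ne0$. Then
$\mp K_{Y^\pm}$ is $f^\pm$-ample. If $Y^-\ne\emptyset$, then
$Y^+\to Z\leftarrow Y^-$ is a generalized flip.
\end{prop}

\begin{proof}
The first claim follows from (\ref{eq:K}) and Theorem~\ref{thm:king}. By
Lemma~\ref{lem:bir}, it remains to produce a point of $R^+$ from a point of
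$R^-$.

We have $\theta_i=e_{0i}-e_{i0}>0$ for $i\ne0$. So by
Theorem~\ref{thm:king}~(iii), a representation lies in $R^-$ exactly when it
has no non-zero subrepresentation vanishing at the vertex $0$. This condition
does not involve the arrows which start at $0$. Given a point of $R^-$, we may
therefore set $\theta_i$ of the arrows from $0$ to $i$ equal to zero, for each
$i\neq 0$, and remain in $R^-$. The other arrows form a symmetric quiver.
Transposition for that quiver gives a point of $R^+$, because arrows equal to
zero do not affect condition (iii).
\end{proof}

\section{\'Etale neighborhood theorem}\label{sec:nbhd}

Fix $p\in M$, in either Case (I) or Case (II). Let $E$, $Q$, $R$, $G$ and
$\theta$ be as in Subsection~\ref{subsec:ext}, and let $Y^+\to Z\leftarrow Y^-$
be the associated quiver moduli.

\begin{thm}\label{thm:nbhd}
There is a regular function $g$ on an \'etale neighborhood of $0\in Z$ with the
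following property. For every small enough analytic open neighborhood
$Z^\circ$ of $0$, the spaces $(f^\pm)^{-1}(Z^\circ)$ and the function $g$ form
relative d-critical charts for (\ref{dia:wall}) over a neighborhood $U$ of $p$.
The embedding $U\hookrightarrow Z^\circ$ sends $p$ to $0$.
\end{thm}

\subsection{Construction of the potential}
Let $G$ act on an affine scheme with a fixed point $x$. By \emph{shrinking} we
mean inverting an invariant function which is non-zero at $x$. Invariant
functions separate disjoint invariant closed sets, so we can shrink into any
invariant open neighborhood of $x$. We use the slice theorem in two forms.

\begin{itemize}
\item[(S1)] (\cite[Theorem~4.12]{AHR}) Let $\mM$ be an Artin stack of finite
type with affine diagonal and good moduli space $M$. Let $E$ be a closed point
with stabilizer $G$. Then there are an affine $G$-scheme $S$, a fixed point
$x\in S$ and a Cartesian square
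\begin{equation}\label{dia:slice}
\vcenter{\xymatrix{
{[S/G]} \ar[r] \ar[d] & \mM \ar[d] \\
S\git G \ar[r] & M
}}
\end{equation}
with \'etale horizontal arrows. The top arrow sends $x$ to $E$ and is the
identity on their stabilizers.
\item[(S2)] (Luna's fundamental lemma \cite{Lun}) Let $T\to R$ be an
equivariant map of smooth affine $G$-varieties which is \'etale at a fixed
point $x$. After shrinking $T$, the map $T\git G\to R\git G$ is \'etale and
$T=R\times_{R\git G}T\git G$.
\end{itemize}

Apply (S1) to our $E$. Shrinking $S$ preserves (\ref{dia:slice}). Since $x$ is
fixed, $T_xS$ is the space $\Ext^1(E,E)=R$ of first order deformations of $E$,
with its natural $G$-action. Let $s$ be the d-critical structure on $S$ pulled
back from~$\mM$.

\begin{lem}\label{lem:chart}
After shrinking $S$, there are an affine \'etale neighborhood
$(Z',o)\to(Z,0)$, a function $g\in\oO(Z')$ and an equivariant closed embedding
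\[
S\hookrightarrow T=R\times_ZZ',\qquad x\mapsto(0,o),
\]
such that $T_xS=T_xT$ and $(T,w)$ is a d-critical chart for $s$, where $w$ is
the pull-back of $g$.
\end{lem}

\begin{proof}
Embed $S$ equivariantly as a closed subscheme of a representation $W$, with
$x\mapsto0$. Then $R=T_xS\subset W$, and the linear parts of the equations of
$S$ form the annihilator of $R$. As $G$ is reductive, this annihilator lifts
equivariantly to a space of equations of $S$. Their zero scheme $T\supset S$ is
smooth at $x$ with tangent space $R$. An equivariant projection $W\to R$ thus
restricts to a map $T\to R$ which is \'etale at $x$. By (S2), after shrinking,
$T$ is smooth and $T=R\times_ZZ'$, with $Z'=T\git G$ \'etale over $Z$.

Let $I\subset\oO(T)$ be the ideal of $S$. Since $T$ is affine, $s$ is an
element of $\oO(T)/I^2$. It is $G$-invariant because it comes from $[S/G]$. By
reductivity it lifts to an element $w$ of $\oO(T)^G=\oO(Z')$. We have
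$(dw)\subset I$, and the support of $I/(dw)$ is an invariant closed set which
misses $x$ by Lemma~\ref{lem:joyce}. One more shrinking gives $I=(dw)$.
\end{proof}

\subsection{Comparison of stability}

\begin{lem}\label{lem:stab}
After shrinking further, the following holds. If $y\in S$ has images $F\in\mM$
and $r\in R$, then $F\in\mM^\pm$ if and only if $r\in R^\pm$.
\end{lem}

\begin{proof}
Let $\lL$ be the determinant line bundle on $\mM$ whose fiber at $F$ is
$\det\mathbf{R}\!\Hom(\alpha,F)$, with $\alpha$ as in Lemma~\ref{lem:theta}.
The group $G$ acts on the fiber at $E$ by the character $\theta$. Split the
surjection $\Gamma(S,\lL)\to\lL|_x$ equivariantly and shrink. Then $\lL|_S$ is
the trivial line bundle on which $G$ acts by $\theta$.

Suppose that $r\in R^\pm$. A semi-invariant as in Theorem~\ref{thm:king}~(i)
gives a section of $\lL^{\pm k}$ on $[S/G]$ which is non-zero at $y$. Let
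$F'\subset F$ be neutral. Multiply the class of the extension
$F'\to F\to F/F'$ by a non-zero section of $\oO_{\PP^1}(1)$ to obtain an
extension on $X\times\PP^1$,
\[
F'\boxtimes\oO_{\PP^1}(1)\longrightarrow\mathcal{F}\longrightarrow
(F/F')\boxtimes\oO_{\PP^1}.
\]
One fiber of $\mathcal F$ is $F'\oplus F/F'\in\bB$, and all the others are $F$.
So $\mathcal F$ defines a map $\PP^1\to\mM$ on which $\lL$ has degree
$\theta(F')$. The composite $\PP^1\to M$ is constant. By (\ref{dia:slice}) the
map lifts to $[S/G]$, with the general point going to $y$. Our section pulls
back to a non-zero section on $\PP^1$, so $\pm\theta(F')\ge0$. Hence
$F\in\mM^\pm$ by Lemma~\ref{lem:theta}.

Conversely, suppose that $F\in\mM^\pm$, and let $\lambda\colon\CC^*\to G$ be
such that $\lim_{z\to0}\lambda(z)r$ exists. Since $S$ is closed in
$R\times_ZZ'$ and $G$ acts trivially on $Z'$, the map $z\mapsto\lambda(z)y$
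extends to an equivariant map $\mathbb{A}^1\to S$. The pull-back of the
universal object is a bounded complex of finitely generated graded
$\oO_X[z]$-modules, where $z$ has weight $-1$. Its weight pieces form a
sequence in $D^b(X)$,
\[
\cdots\xrightarrow{\ z\ }F_{k+1}\xrightarrow{\ z\ }F_k\xrightarrow{\ z\ }\cdots,
\qquad F_k=0\ \ (k\gg0),\qquad F_k=F\ \ (k\ll0).
\]
The cone $C_k$ of $F_{k+1}\to F_k$ is the weight $k$ summand of the fiber at
$z=0$. That fiber lies in $\mM$, so each $C_k$ lies in $\bB$. Hence the $F_k$
form a filtration of $F$ in $\bB$, and each $F_k$ is $0$, $F$ or neutral.
Computing the weight of $\lambda$ on the fiber of $\lL$ at $z=0$ in two ways,
we get
\[
\langle\theta,\lambda\rangle=\sum_kk\,\theta(C_k)=\sum_k\theta(F_k).
\]
So $\pm\langle\theta,\lambda\rangle\ge0$ by Lemma~\ref{lem:theta}, and
$r\in R^\pm$ by Theorem~\ref{thm:king}~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nbhd}}
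Put $T^\pm=R^\pm\times_ZZ'$ and $S^\pm=S\cap T^\pm$. By Lemma~\ref{lem:stab}
and (\ref{dia:slice}), we have $[S^\pm/G]=\mM^\pm\times_M(S\git G)$, and hence
\[
S^\pm/\oG=M^\pm\times_M(S\git G).
\]
The map $T^\pm\to Y^\pm\times_ZZ'$ is a principal $\oG$-bundle. Let $w^\pm$ be
the pull-back of $g$ to its base. As $w^\pm$ pulls back to $w$,
Lemma~\ref{lem:chart} shows that $S^\pm/\oG$ is the critical locus of $w^\pm$.
The class of $w^\pm$ and the d-critical structure coming from $M^\pm$ are two
sections of $\oO/(dw^\pm)^2$. Both pull back to $s$ on $S^\pm$, so they are
equal by faithful flatness.

Finally, $S\git G$ is a closed subscheme of $Z'$, and the \'etale maps
$Z'\to Z$ and $S\git G\to M$ are local analytic isomorphisms at $o$. We may
therefore regard a small $Z^\circ$ as a neighborhood of $o$ in $Z'$, and take
$U=Z^\circ\cap(S\git G)$. \qed

\section{D-critical flops and flips of moduli spaces}\label{sec:proof}

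Below we take $Z^\circ$ connected. A generalized flip, flop or MFS over $Z$
then restricts to one over $Z^\circ$.

\subsection{One dimensional sheaves}

\begin{thm}\label{thm:flop}
In Case (I), the diagram (\ref{dia:wall}) is an analytic d-critical generalized
flop.
\end{thm}

\begin{proof}
The Euler form vanishes on $\Coh_{\le1}(X)$, so every Ext-quiver is symmetric
by (\ref{eq:euler}). Apply Theorem~\ref{thm:nbhd} and
Proposition~\ref{prop:flop}, together with Remark~\ref{rmk:empty} if $Y^\pm$
are empty.
\end{proof}

\subsection{Stable pairs}

\begin{thm}\label{thm:flip}
In Case (II), the diagram (\ref{dia:wall}) is an analytic d-critical
generalized flip at each $p\in\pi^-(M^-)$, and an analytic d-critical
generalized MFS at each other $p\in M$.
\end{thm}

\begin{proof}
The polystable object $E$ over $p$ has exactly one summand $E_0$ of rank one,
with $m_0=1$. The others have the form $E_i=N_i[-1]$. By (\ref{eq:euler}) and
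(\ref{eq:K}),
\[
\theta_i=\chi(E_i,E)=\sum_jm_j(e_{ji}-e_{ij})=\kappa_i
\]
for all $i$. For $i,j\ne0$ we have $e_{ij}=e_{ji}$, and (\ref{eq:positive})
gives
\begin{equation}\label{eq:arrows}
e_{0i}-e_{i0}=\theta_i=t\,\omega\cdot[N_i]>0.
\end{equation}
So Proposition~\ref{prop:flip} applies to the charts of
Theorem~\ref{thm:nbhd}.

If $p\in\pi^-(M^-)$, then $Y^-\ne\emptyset$ and the charts form a generalized
flip. Suppose that $p\notin\pi^-(M^-)$. Since $f^-$ is projective, the image of
$(\pi^-)^{-1}(U)$ in $Z^\circ$ is closed, and it misses $0$. So
$(\pi^-)^{-1}(U)$ is empty once $Z^\circ$ is small enough, and the empty
manifold is a chart for it. With this chart on the minus side we have a
generalized MFS, because $-K_{Y^+}$ is $f^+$-ample.
\end{proof}

\subsection{Strictness}

\begin{thm}\label{thm:strict}
In Case (II), the diagram (\ref{dia:wall}) is strict at every wall
$t>\omega\cdot\beta$. There is $n(\beta)>0$ such that, for $n>n(\beta)$, every
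wall $t\in\RR$ satisfies $t>\omega\cdot\beta$.
\end{thm}

\begin{proof}
At a wall some $F\in\mM$ has a neutral subobject, by Lemma~\ref{lem:theta}. Let
$p$ be the image of $F$ in $M$. Its Ext-quiver has at least one vertex $i\ne0$.

Let $\CC^*\subset G$ act by scalars at the vertices $i\ne0$ and trivially at
$0$. Its weights on $R$ lie in $\{-1,0,1\}$. The weight one subspace $P$
corresponds to the arrows from $0$ to the other vertices, and $q(P)=0$. We
claim that $P\times\{o\}\subset S$, in the notation of Lemma~\ref{lem:chart}.
Since $w$ is invariant, its derivative along a vector of weight $k$ in $R$
restricts to a homogeneous polynomial of degree $-k\le1$ on $P\times\{o\}$.
This derivative lies in $\mm_x^2$, because $T_xS=T_xT$. So the restriction is
zero, which proves the claim.

By Theorem~\ref{thm:king}~(iii), $P\cap R^+$ consists of the tuples of
surjections $\CC^{e_{0i}}\to\CC^{m_i}$, $i\ne0$. Hence $(\pi^+)^{-1}(p)$
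contains the product of Grassmannians
\[
(P\cap R^+)/\oG=\prod_{i\ne0}\mathrm{Gr}(\CC^{e_{0i}},m_i).
\]
This has positive dimension, because $e_{0i}\ge t>\omega\cdot\beta\ge m_i$ by
(\ref{eq:arrows}).

The second assertion follows from Lemma~\ref{lem:bound} below, with
$n(\beta)=c\,\omega\cdot\beta$.
\end{proof}

The remaining lemma is a boundedness statement of the kind proved in
\cite{TodGen}. We give a direct argument.

\begin{lem}\label{lem:bound}
There is a constant $c\ge\omega\cdot\beta$, independent of $n$ and of
$t\in\RR$, such that $n\le\max(t,c)\,\omega\cdot\beta$ whenever a
$\mu_t^\star$-semistable object of class $v$ exists.
\end{lem}

\begin{proof}
The $\mu_{0,\omega}$-semistable sheaves $N$ with
$\omega\cdot[N]\le\omega\cdot\beta$ and slope in $[0,1)$ form a bounded family
\cite[Theorem~3.3.7]{HuL}. Tensoring with $\oO_X(\omega)$ preserves
semistability and raises the slope by one. By Serre vanishing, there is
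$c\ge\omega\cdot\beta$ such that $H^1(N)=0$ for all semistable $N$ with
$\omega\cdot[N]\le\omega\cdot\beta$ and slope greater than $c$.

Let $F$ be $\mu_t^\star$-semistable of class $v$. By the definition of $\aA$,
it has a filtration $F_1\subset F_2\subset F$ with $F_1$ of rank zero,
$F_2/F_1=\oO_X$ and $F/F_2=N[-1]$. Let $N'\subset N$ be the part of the
Harder--Narasimhan filtration with slopes greater than $c$. By Serre duality,
$\Ext^1(N'[-1],\oO_X)=H^1(N')^\vee=0$. So $N'[-1]$ lifts to a subobject of
$F/F_1$, whose preimage in $F$ is a rank zero subobject $N''[-1]$. Therefore
\[
n=\chi(N'')+\chi(N/N')\le t\,\omega\cdot[N'']+c\,\omega\cdot[N/N']
\le\max(t,c)\,\omega\cdot\beta. \qedhere
\]
\end{proof}

\end{document}
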